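\documentclass[11pt,a4paper]{article}
\usepackage{amsthm, amssymb, amsmath, a4wide}
\usepackage{hyperref}

\DeclareMathOperator\proj{Proj}
\newcommand{\kk}{\mathbb{K}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\ppp}{\mathfrak{p}}
\newcommand{\sheaf}{\mathcal{O}}
\newcommand{\xdelta}{\bar X^\delta}
\newcommand{\xtildedelta}{\bar X^{\tilde\delta}}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Normalization of degree-like functions via a gap in their asymptotic values}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Mondal's Main Existence Theorem, which realizes the normalization at infinity of a completion of an affine variety by a subdegree. We show that the asymptotic values of a finitely generated non-negative degree-like function avoid an interval of fixed length below every integer. Since these values are stable under taking multiples, they have a common denominator. This observation replaces Rees' valuation theorem and the theory of Krull domains. We also treat degree-like functions with negative values, for which the original statement needs a correction.
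\end{abstract}

\section{Introduction}

\subsection{Summary}
A degree-like function $\delta$ on the coordinate ring of an affine variety $X$ determines an open immersion of $X$ into a scheme $\xdelta$. The Main Existence Theorem of Mondal \cite[Theorem 5.10]{mondal} describes the normalization of $\xdelta$ at infinity in terms of the function
\[
\bar\delta(h) := \lim_{m \to \infty} \frac{\delta(h^m)}{m}.
\]
The central point is that the values of $\bar\delta$ have a common denominator. Usually one first expresses $\bar\delta$ through finitely many discrete valuations, and then reads off the denominator. In this article we proceed in the opposite order:
\begin{enumerate}
\item We obtain the denominator from the finite generation of a single module, before any valuation has been introduced.
\item Once the denominator is cleared, the ideal of the hypersurface at infinity is radical. The valuations and the normality at infinity each follow from this in a few lines.
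\end{enumerate}
Beyond basic facts on Noetherian rings and $\proj$, the only algebraic result we quote is E.~Noether's theorem on the finiteness of integral closure, which the original proof needs as well. No result of \cite{mondal} is assumed.

\subsection{Discussion of the Theorem and of Its Proofs}

\begin{notation}
We fix an algebraically closed field $\kk$ and an irreducible affine variety $X$ over $\kk$, and we write $A := \kk[X]$. For reducible $X$ see Remark \ref{reducible}.
\end{notation}

\paragraph{The Objects and the Statement:} The terminology is that of \cite{mondal}. A {\em degree-like function} is a map $\delta: A \to \zz \cup \{-\infty\}$ with $\delta(0) = -\infty$ which vanishes on $\kk^*$ and satisfies
\begin{align} \label{axioms}
\delta(f+g) \leq \max\{\delta(f), \delta(g)\}, \qquad \delta(fg) \leq \delta(f) + \delta(g).
\end{align}
(The first inequality is automatically an equality if $\delta(f) \neq \delta(g)$.) It is a {\em semidegree} if the second inequality is always an equality, and a {\em subdegree} if it is the maximum of finitely many semidegrees. With $F_d := \{h \in A: \delta(h) \leq d\}$ and an indeterminate $t$, set
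\[
A^\delta := \bigoplus_{d \geq 0} F_dt^d, \qquad \xdelta := \proj A^\delta.
\]
Then $X$ is the dense open subset $D_+(t)$ of $\xdelta$. One calls $\delta$ {\em non-negative} if $F_{-1} = 0$, {\em finitely generated} if the $\kk$-algebra $A^\delta$ is, and {\em projective} if it is finitely generated and $F_0 = \kk$.

Let $Y$ be a variety containing $X$ as a dense open subset. It is {\em normal at infinity} (with respect to $X$) if $\sheaf_Y(U)$ is integrally closed in $\sheaf_Y(U \cap X)$ for every open $U \subseteq Y$. The {\em normalization at infinity} of $Y$ is a variety $\tilde Y \supseteq X$ which is normal at infinity, together with a finite morphism $\tilde Y \to Y$ extending the identity of $X$.

\begin{thm*}[Theorem \ref{main} in the non-negative case]
Let $\delta$ be a finitely generated non-negative degree-like function on $A$. For a suitable positive integer $e$, the function $\tilde\delta := e\bar\delta$ is a finitely generated non-negative subdegree, which is projective if $\delta$ is. The ring $A^{\tilde\delta}$ is finite over $A^{e\delta}$, and $\xtildedelta$ is the normalization at infinity of $\xdelta$.
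\end{thm*}

\paragraph{Earlier Proofs:} Limits such as $\bar\delta$ go back to Samuel \cite{samuel}. For the filtration by powers of an ideal, their rationality was proved by Rees \cite{rees} and Nagata \cite{nagata}; see also \cite[\S 4]{lejeune-teissier} and \cite[Chapter 10]{swanson-huneke}. The proof in \cite{mondal} draws on Rees' theory three times: for the denominator $e$, for the integrality of $A^{\tilde\delta}$, and for the description of the local rings at infinity from which normality is deduced.

The shortest earlier route known to us is to normalize the graded ring, write the result as an intersection of discrete valuation rings, identify $\bar\delta$ with $\max_i(-v_i/v_i(t))$, where the $v_i$ are those valuations which are positive on $t$, and take for $e$ a common multiple of the $v_i(t)$. Alexeev and Knutson \cite[\S 2]{alexeev-knutson} give a geometric counterpart for projective families, based on Serre's condition $S_2$ and a ramified base change. H\`a's recent treatment of Noetherian filtrations \cite[Theorem 5.9]{ha} also works with divisors on the normalization. For section rings of polarized varieties, Boucksom and Jonsson \cite{boucksom-jonsson} prove the corresponding finite generation, even for real-valued filtrations, by non-Archimedean geometry.

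Of the normalization we use only that it is a finite module. We need no structure theory of normal rings (Krull domains, Serre's conditions), no dimension theory, and no integral closures of ideals. On the other hand, our argument does not give Rees' theorem for arbitrary Noetherian rings, where this finiteness can fail.

\paragraph{The Gap:} If $\bar\delta(h)$ is {\em strictly} less than an integer $d$, then a power of $ht^d$ lies in the graded ring of $\delta$. These elements $ht^d$ therefore span a finitely generated module. Its generators satisfy their strict inequalities with a common margin $1/N$, and hence so do all its homogeneous elements. A real number whose multiples never come closer than $1/N$ to the next integer is rational, with denominator at most $N$.

\begin{rem}
Filtrations defined by such strict inequalities occur in \cite[\S 4]{lejeune-teissier}. The idea of deducing rationality from a discreteness property and stability under multiplication is used for $F$-jumping numbers by Blickle, Musta\c{t}\u{a} and Smith \cite[\S 3]{bms} and by Katzman, Lyubeznik and Zhang \cite{klz}. We have not seen it applied to $\bar\delta$.
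\end{rem}

\paragraph{Negative Values:} The statement in \cite{mondal} allows $\delta$ to take negative values. In that generality the assertion that $e\bar\delta$ is a subdegree is false, because $A^\delta$ does not record the negative values (Example \ref{counterexample}). The proof given there treats $ht^{\delta(h)}$ as an element of $A^\delta$, which presupposes $\delta(h) \geq 0$. In Theorem \ref{main} we prove all the other assertions without any restriction on signs, and show that $\max\{e\bar\delta, 0\}$ is always a subdegree. We also show that $e\bar\delta$ itself is one if finite generation is required of the full $\zz$-graded ring, as in the earlier paper \cite{mondal-early}.

\subsection{Organization}
Section \ref{sec-prelim} collects formal properties of degree-like functions. Section \ref{sec-structure} contains a short proof of the structure theorem for subdegrees. In Section \ref{sec-normality} we establish the gap (Proposition \ref{gap-prop}) and deduce the Main Existence Theorem.

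\section{Degree-like Functions and Their Graded Rings} \label{sec-prelim}
In this section and the next, $A$ may be any $\kk$-algebra which is a domain. It is convenient to work with the $\zz$-graded ring
\[
R(\delta) := \bigoplus_{d \in \zz} F_dt^d \ \subseteq\ A[t,t^{-1}] = R(\delta)[t^{-1}],
\]
which equals $A^\delta$ when $\delta$ is non-negative. For $h \in A$ and $d \in \zz$ we have
\begin{align} \label{dictionary}
ht^d \in R(\delta) \iff \delta(h) \leq d, \qquad\quad ht^d \in tR(\delta) \iff \delta(h) < d.
\end{align}
We call $\delta$ {\em power-multiplicative} if $\delta(h^m) = m\delta(h)$ for all $h \in A$ and $m \geq 1$. The following two lemmas are standard.

\begin{lemma} \label{formal}
Let $\delta$ be a degree-like function and $e$ a positive integer.
\begin{enumerate}
\item $\bar X^{e\delta} \cong \xdelta$ by an isomorphism which is the identity on $X$. If $R(\delta)$ is a finitely generated $\kk$-algebra, then so is $R(e\delta)$.
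\item If $\delta$ is power-multiplicative, then $tR(\delta)$ is a radical ideal.
\end{enumerate}
\end{lemma}

\begin{proof}
For $0 \leq j < e$, the component of $R(e\delta)$ of degree $ed+j$ is $F_dt^{ed+j}$. So $R(e\delta)$ is generated by $t$ and its $e$-th Veronese subring, and the latter is $R(\delta)$ with $t^e$ in place of $t$. This gives the first assertion. In the second, \eqref{dictionary} shows that $R(\delta)/tR(\delta)$ has no non-zero homogeneous nilpotents. It is then reduced, since the top degree term of a nilpotent is nilpotent.
\end{proof}

\begin{lemma} \label{limit}
The limit $\bar\delta(h)$ exists in $\rr \cup \{-\infty\}$ and is at most $\delta(h)$. The function $\bar\delta$ vanishes on $\kk^*$, satisfies \eqref{axioms} and is power-multiplicative.
\end{lemma}

\begin{proof}
The sequence $\delta(h^m)$ is subadditive, so $\delta(h^m)/m$ converges to its infimum (Fekete's lemma). Everything else follows by passing to the limit, except the inequality for sums. Given a real $\lambda > \max\{\bar\delta(f), \bar\delta(g)\}$, choose $C$ such that $\delta(f^i)$ and $\delta(g^i)$ are at most $i\lambda + C$ for all $i \geq 0$. The binomial formula gives $\delta((f+g)^m) \leq m\lambda + 2C$, whence $\bar\delta(f+g) \leq \lambda$.
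\end{proof}

\section{Structure of Subdegrees} \label{sec-structure}

\begin{thm}[Structure theorem] \label{structure}
Let $\delta$ be a degree-like function and $R := R(\delta)$.
\begin{enumerate}
\item $\delta$ is a subdegree (resp.\ a semidegree) iff $tR$ is a finite intersection of prime ideals (resp.\ a prime ideal).
\item If $R$ is Noetherian, then $\delta$ is a subdegree iff it is power-multiplicative iff $tR$ is radical.
\item A subdegree has only one presentation as a finite maximum of semidegrees from which no term can be omitted.
\end{enumerate}
\end{thm}

This is \cite[Theorem 4.1 and Corollary 4.2]{mondal}, with $R(\delta)$ in place of $A^\delta$ to accommodate negative values. Mondal notes that the first two assertions also follow from work of Szpiro. The correspondence between valuations and minimal primes is familiar from the description of Shilov boundaries as well (see \cite{dine}). The Main Existence Theorem needs only the `if' parts of the first two assertions; we prove the rest for completeness.

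\begin{proof}
Suppose $tR = \ppp_1 \cap \cdots \cap \ppp_r$, with no inclusions among the primes $\ppp_i$. Localizing this equality shows that the maximal ideal of $R_i := R_{\ppp_i}$ is $tR_i$. Define
\[
\delta_i(h) := \inf\{d \in \zz: ht^d \in R_i\} \leq \delta(h).
\]
Since $R_i$ is a ring, $\delta_i$ satisfies \eqref{axioms}. Since its maximal ideal is $tR_i$, we have $\delta_i(h) = d \in \zz$ iff $ht^d$ is a unit of $R_i$. Non-zero constants and products of units are units, so $\delta_i$ is a semidegree. If $\delta(h) = d \in \zz$, then $ht^d \in R \setminus tR$ lies outside some $\ppp_i$, and $\delta_i(h) = d$ for this $i$. Thus $\delta = \max_i \delta_i$.

Conversely, let $\delta = \max_i \delta_i$ for finitely many semidegrees $\delta_i$. By \eqref{dictionary}, each $tR(\delta_i)$ is prime in $R(\delta_i)$, as one can test on homogeneous elements, and $tR = \bigcap_i (R \cap tR(\delta_i))$. This proves assertion 1.

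Assertion 2 follows from assertion 1 and Lemma \ref{formal}, since subdegrees are power-multiplicative and a radical ideal of a Noetherian ring is a finite intersection of primes.

For assertion 3 we use the same limit as \cite{mondal}. Let $\delta = \max_i \delta_i = \max_j \eta_j$ be two such presentations. Choose $f$ with $\delta(f) = \delta_1(f) \in \zz$ and $\delta_i(f) < \delta(f)$ for $i \neq 1$, and let $J := \{j: \eta_j(f) = \delta(f)\}$. Then
\[
\delta_1(h) = \lim_{m \to \infty} \big(\delta(f^mh) - m\delta(f)\big) = \max_{j \in J} \eta_j(h) \quad \text{for all}\ h \in A.
\]
For each $j$ choose $g_j \in A$ at which $\eta_j$ exceeds all the other $\eta$'s. If $J$ contained two indices $j \neq l$, we would get $\delta_1(g_jg_l) < \delta_1(g_j) + \delta_1(g_l)$. So $\delta_1$ is one of the $\eta_j$, and we conclude by symmetry.
\end{proof}

\begin{rem}
If $R$ is Noetherian, then the $\delta_i$ constructed above are finite on $A \setminus \{0\}$. Otherwise the ideals $ht^{-n}R_i$, $n \geq 0$, would form a strictly increasing chain in $R_i$ for some $h \neq 0$. In particular, the subdegrees obtained in the next section are integer-valued on $A \setminus \{0\}$.
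\end{rem}

\section{Normalization at Infinity} \label{sec-normality}
We return to $A = \kk[X]$, and recall the classical result on which the proof rests.

\begin{thm*}[E.~Noether, see {\cite[Corollary 13.13]{eisenbud}}]
If a domain $R$ is a finitely generated algebra over a field, then its integral closure in its field of fractions is a finite $R$-module.
\end{thm*}

\begin{prop} \label{gap-prop}
Let $\delta$ be a degree-like function such that $R(\delta)$ is a finitely generated $\kk$-algebra.
\begin{enumerate}
\item There is a positive integer $e$ such that $e\bar\delta$ takes its values in $\zz \cup \{-\infty\}$.
\item For every such $e$, the ring $R(e\bar\delta)$ is a finite $R(e\delta)$-module and $e\bar\delta$ is a subdegree.
\end{enumerate}
\end{prop}

\begin{proof}
By Lemma \ref{limit},
\[
M(\delta) := \bigoplus_{d \in \zz} \{h \in A: \bar\delta(h) < d\}\,t^d
\]
is a graded $R(\delta)$-submodule of $A[t,t^{-1}]$.

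\begin{claim*}
The $R(\delta)$-module $M(\delta)$ is finitely generated.
\end{claim*}

Indeed, if $\bar\delta(h) < d$, then $\delta(h^m) \leq md$ for large $m$, i.e.\ $(ht^d)^m \in R(\delta)$. So $M(\delta)$ is a submodule of the integral closure of $R(\delta)$, which is a finite module over the Noetherian ring $R(\delta)$. This proves the claim.

Choose homogeneous generators $g_1t^{d_1}, \ldots, g_st^{d_s}$ of $M(\delta)$, and a positive integer $N$ such that $\bar\delta(g_j) \leq d_j - 1/N$ for all $j$. If $ht^d \in M(\delta)$, then $h = \sum_j a_jg_j$ with $\delta(a_j) \leq d - d_j$. Lemma \ref{limit} therefore gives, for all $h \in A$ and $d \in \zz$,
\begin{align} \label{gap}
\bar\delta(h) < d \quad \Longrightarrow \quad \bar\delta(h) \leq d - \frac{1}{N}.
\end{align}
Let $\lambda = \bar\delta(h)$ be finite. Applying \eqref{gap} to $h^m$, we see that the fractional part of $m\lambda$ is at most $1 - 1/N$ for every $m \geq 1$. The positive multiples of an irrational number are dense modulo $1$, so $\lambda$ is rational. If $q$ is its denominator in lowest terms, then some $m\lambda$ has fractional part $1 - 1/q$, so $q \leq N$. Hence assertion 1 holds with $e := N!$.

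Now let $e$ be any integer as in assertion 1. By Lemma \ref{limit}, $e\bar\delta = \overline{e\delta}$ is a power-multiplicative degree-like function, and $R(e\delta) \subseteq R(e\bar\delta)$. By \eqref{dictionary},
\[
tR(e\bar\delta) = M(e\delta).
\]
The claim applies to $e\delta$ by Lemma \ref{formal}, so $R(e\bar\delta)$ is a finite $R(e\delta)$-module. In particular it is Noetherian, and $e\bar\delta$ is a subdegree by Theorem \ref{structure}.
\end{proof}

\begin{example}
Let $A = \kk[x]$ and $\delta(h) = \lceil \deg(h)/q \rceil$ for an integer $q \geq 1$. Then $R(\delta) = \kk[t, xt, \ldots, x^qt]$ and $\bar\delta = \deg/q$. The module $M(\delta)$ is generated by $t, xt, \ldots, x^{q-1}t$. So one may take $N = q$, and the bound on the denominators is attained at $x$.
\end{example}

For a function $\eta$ on $A$ with $\eta(0) = -\infty$, let $\eta^+(h) := \max\{\eta(h), 0\}$ for $h \neq 0$ and $\eta^+(0) := -\infty$. If $\delta$ is degree-like, then so is $\delta^+$, and
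\begin{align} \label{truncation}
R(\delta^+) = A^{\delta^+} = A^\delta, \qquad \overline{\delta^+} = (\bar\delta)^+.
\end{align}
The formulas defining $A^\eta$ and $\bar X^\eta$ depend only on $\eta^+$, and we use them whenever $\eta^+$ is degree-like.

\begin{thm}[Main Existence Theorem] \label{main}
Let $\delta$ be a finitely generated degree-like function on $A = \kk[X]$. There is a positive integer $e$ for which $\tilde\delta := e\bar\delta$ has the following properties.
\begin{enumerate}
\item If $\delta$ is non-negative, or more generally if $R(\delta)$ is finitely generated, then $\tilde\delta$ is a subdegree. In all cases $\tilde\delta^+$ is a subdegree.
\item $A^{e\delta}$ is a graded subring of $A^{\tilde\delta}$, and $A^{\tilde\delta}$ is finite, hence integral, over it. In particular $\tilde\delta$ is finitely generated. Non-negativity and projectivity pass from $\delta$ to $\tilde\delta$.
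\item $\xtildedelta$ is the normalization at infinity of $\xdelta$.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{truncation}, Proposition \ref{gap-prop} applies to $\delta^+$. Take the integer $e$ which it provides for $\delta$ if $R(\delta)$ is finitely generated, and the one for $\delta^+$ otherwise. In either case $e$ is a valid choice for $\delta^+$. The proposition now gives assertion 1, and shows that $\tilde B := A^{\tilde\delta} = R(\tilde\delta^+)$ is finite over $B := A^{e\delta} = R(e\delta^+)$. The algebra $B$ is finitely generated by Lemma \ref{formal}, and hence so is $\tilde B$. Non-negativity is preserved in the limit. If $B_0 = \kk$, then $\tilde B_0$ is a domain of finite dimension over $\kk$, so it equals $\kk$. This proves assertion 2.

The finite graded extension $B \subseteq \tilde B$ induces a finite morphism $\xtildedelta \to \bar X^{e\delta} \cong \xdelta$, which is the identity on $D_+(t) = X$. It remains to see that $\xtildedelta$ is normal at infinity.

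The ideal $t\tilde B$ is radical by Lemma \ref{formal}. As in \cite[Lemma 2.1]{alexeev-knutson}, this forces $\tilde B$ to be integrally closed in $\tilde B[1/t]$. Indeed, an element of $\tilde B[1/t] \setminus \tilde B$ has the form $y/t^n$ with $n \geq 1$ and $y \in \tilde B \setminus t\tilde B$. If it satisfied a monic equation of degree $m$ over $\tilde B$, then multiplication by $t^{nm}$ would give $y^m \in t\tilde B$, a contradiction.

Now invert a non-zero homogeneous $G \in \tilde B$ of positive degree and take the parts of degree zero. We find that $\sheaf(D_+(G))$ is integrally closed in $\sheaf(D_+(Gt)) = \sheaf(D_+(G) \cap X)$. Thus if $U \subseteq \xtildedelta$ is open and $f \in \sheaf(U \cap X)$ is integral over $\sheaf(U)$, then $f$ is regular on every $D_+(G) \subseteq U$. These sets cover $U$, so $f \in \sheaf(U)$.
\end{proof}

The distinction made in assertion 1 cannot be removed. The following example rescales the negative part of a filtration by an irrational factor, in the manner of the twists of \cite[\S 3]{cutkosky-praharaj}.

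\begin{example} \label{counterexample}
Let $A = \kk[x,x^{-1}]$, and let $\deg h \in \zz$ be the largest exponent occurring in $h \neq 0$. The function $\varphi(n) := \lceil \max\{n, n/\sqrt 2\} \rceil$ is non-decreasing and subadditive on $\zz$, and $\varphi(0) = 0$. Hence $\delta := \varphi \circ \deg$ is degree-like. For $d \geq 0$ we have $F_d = \{h: \deg h \leq d\}$, so $A^\delta = \kk[x^{-1}, xt]$ is finitely generated. But $\bar\delta(x^{-1}) = -1/\sqrt 2$, so $e\bar\delta$ is not a subdegree for any positive integer $e$.
\end{example}

\begin{rem} \label{reducible}
The proof of Theorem \ref{main} also works for a reduced but reducible $X$. Noether's theorem, applied to each irreducible component, gives the finiteness of the integral closure of $R(\delta)$ in its total ring of fractions. That ring contains $A[t,t^{-1}]$, because $t$ is not a zero divisor. In the proof of Theorem \ref{structure} one reads $ht^d$ in $R_i[1/t] \supseteq R_i$. Only the preservation of projectivity needs a further hypothesis, namely that $X$ be connected, so that the finite reduced $\kk$-algebra $\tilde B_0$ equals $\kk$.
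\end{rem}

\begin{thebibliography}{Mon10}

\bibitem[AK10]{alexeev-knutson} V.~Alexeev and A.~Knutson, {\em Complete moduli spaces of branchvarieties}, J.~Reine Angew.\ Math.\ 639 (2010); arXiv:math/0602626.

\bibitem[BJ21]{boucksom-jonsson} S.~Boucksom and M.~Jonsson, {\em A non-Archimedean approach to K-stability, I: Metric geometry of spaces of test configurations and valuations}, arXiv:2107.11221.

\bibitem[BMS08]{bms} M.~Blickle, M.~Musta\c{t}\u{a} and K.~E.~Smith, {\em Discreteness and rationality of $F$-thresholds}, Michigan Math.~J.\ 57 (2008), 43--61.

\bibitem[CP22]{cutkosky-praharaj} S.~D.~Cutkosky and S.~Praharaj, {\em The asymptotic Samuel function of a filtration}, arXiv:2211.13205.

\bibitem[Din25]{dine} D.~Dine, {\em On Shilov boundaries, Rees valuations and integral extensions}, arXiv:2507.07091.

\bibitem[Eis95]{eisenbud} D.~Eisenbud, {\em Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics 150, Springer, 1995.

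\bibitem[Ha26]{ha} T.~H.~H\`a, {\em An algebraic theory of {\L}ojasiewicz exponents}, arXiv:2602.18410.

\bibitem[KLZ07]{klz} M.~Katzman, G.~Lyubeznik and W.~Zhang, {\em On the discreteness and rationality of $F$-jumping coefficients}, arXiv:0706.3028.

\bibitem[LT08]{lejeune-teissier} M.~Lejeune-Jalabert and B.~Teissier, {\em Cl\^oture int\'egrale des id\'eaux et \'equisingularit\'e}, with an appendix by J.-J.~Risler, arXiv:0803.2369.

\bibitem[Mon09]{mondal-early} P.~Mondal, {\em On projective completions of affine varieties determined by `degree-like' functions}, arXiv:0901.4823.

\bibitem[Mon10]{mondal} P.~Mondal, {\em Projective completions of affine varieties via degree-like functions}, arXiv:1012.0835.

\bibitem[Nag57]{nagata} M.~Nagata, {\em Note on a paper of Samuel concerning asymptotic properties of ideals}, Mem.\ Coll.\ Sci.\ Univ.\ Kyoto Ser.~A Math.\ 30 (1957).

\bibitem[Ree56]{rees} D.~Rees, {\em Valuations associated with ideals (II)}, J.~London Math.\ Soc.\ 31 (1956), 221--228.

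\bibitem[Sam52]{samuel} P.~Samuel, {\em Some asymptotic properties of powers of ideals}, Ann.\ of Math.\ (2) 56 (1952), 11--21.

\bibitem[SH06]{swanson-huneke} I.~Swanson and C.~Huneke, {\em Integral closure of ideals, rings, and modules}, London Math.\ Soc.\ Lecture Note Series 336, Cambridge University Press, 2006.

\end{thebibliography}

\end{document}
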